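\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{corollary}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\mT{\mathbb{T}}
\def\cN{\mathcal{N}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\1{\mathbf{1}}
\def\dif{{\rm d}}
\def\Re{\operatorname{Re}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}
\allowdisplaybreaks

\title[Heat kernel estimates for nonlocal kinetic operators]{A short proof of the heat kernel estimates for nonlocal kinetic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp two-sided heat kernel estimates and the derivative estimates of Hou and Zhang for
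\[
\Delta^{\alpha/2}_v+v\cdot\nabla_x,\qquad \alpha\in(0,2),\ (x,v)\in\R^d\times\R^d,
\]
and for its non-symmetric stable-like versions. The upper bound follows by applying one elementary convolution inequality twice. The lower bound follows from the explicit density of a sum of two jumps. The argument also improves the constants. Both estimates become polynomial in the ratio of the upper and lower bounds of the jump kernel, and the logarithmic gradient estimate does not depend on the upper bound at all.
\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of the fractional Laplacian $\Delta^{\alpha/2}$ on $\R^d$ is comparable to $t(t^{1/\alpha}+|x-y|)^{-d-\alpha}$, by a classical theorem of Blumenthal and Getoor \cite{BG60}. The same bounds hold for large classes of symmetric and non-symmetric stable-like operators \cite{CK03,CZ16}. They reflect the fact that the associated process reaches a distant point by a single long jump.

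In a kinetic model the noise acts on the velocity only, and it reaches the position through transport. For $\Delta_v+v\cdot\nabla_x$ the heat kernel is the Gaussian found by Kolmogorov \cite{Ko34}. For $\Delta_v^{\alpha/2}+v\cdot\nabla_x$ with $\alpha\in(0,2)$, a single jump contributes to the state at time $1$ a vector of the form $(sy,y)$ with $s\in[0,1]$ and $y\in\R^d$. Most points of phase space therefore require two jumps, and the heat kernel decays at different rates in different directions. Its exact order was determined by Hou and Zhang \cite{HZ} in every dimension, and independently by Grube \cite{Gr24} for $d=1$.

This note gives a much shorter proof of the full theorem of Hou and Zhang, including non-symmetric kernels, derivatives of all orders and explicit constants.

\subsection{Main result}
Let $d\geq1$ and $\alpha\in(0,2)$, and let $\kappa$ be a measurable function on $\R^d$ with
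\begin{align}\label{Ka}
0<\kappa_0\leq\kappa(y)\leq\kappa_1,\qquad \int_{\{|\omega|=r\}}\omega\,\kappa(\omega)\,\dif\omega=0\quad\text{for all }r>0.
\end{align}
Put $\nu(\dif y):=\kappa(y)|y|^{-d-\alpha}\dif y$. Let $L$ be the L\'evy process with $\E\e^{\ii\xi\cdot L_t}=\e^{-t\psi(\xi)}$, where
\begin{align}\label{psi}
\psi(\xi):=\int_{\R^d}\big(1-\e^{\ii\xi\cdot y}+\ii\xi\cdot y\1_{\{|y|\leq1\}}\big)\nu(\dif y),
\end{align}
and let $\mathscr L^\nu$ be its generator. We study the density $p^\nu_t$ of
\begin{align}\label{Z}
Z_t:=\Big(\int_0^tL_s\,\dif s,\ L_t\Big).
\end{align}
The heat kernel of $\mathscr L^\nu_v+v\cdot\nabla_x$ from $(x_0,v_0)$ to $(x,v)$ is then $p_t^\nu(x-x_0-tv_0,v-v_0)$. As in \cite{HZ}, for $z=(x,v)\in\R^{2d}$ and $\beta>1$ we write
\[
\mT^\alpha_tz:=(t^{-\frac1\alpha-1}x,t^{-\frac1\alpha}v),\qquad \Gamma_sz:=x-sv,
\]
and
\[
\cN_\beta(z):=(1+|z|)^{-1-\beta}\Big(1+\inf_{s\in[0,1]}|\Gamma_sz|\Big)^{1-\beta}.
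\]

\begin{thrm}\label{thm1}
Assume \eqref{Ka} and put $K:=\kappa_1/\kappa_0$. For each $t>0$, $Z_t$ has a smooth density $p^\nu_t$ with the following properties.
\begin{enumerate}[(i)]
\item {\bf (Lower bound)} There is $c=c(d,\alpha)>0$ such that for all $t>0$ and $z\in\R^{2d}$,
\[
p^\nu_t(z)\geq c\,K^{-\frac{2(d+\alpha)}\alpha}\kappa_0^{-\frac{2d}\alpha}\,t^{-\frac{2d}\alpha-d}\,\cN_{d+\alpha}\big(\kappa_0^{-\frac1\alpha}\mT^\alpha_tz\big).
\]
\item {\bf (Upper bound and derivatives)} For all $j_x,j_v\in\N_0$ there is a constant $C=C(d,\alpha,j_x,j_v)$ such that, with $j:=j_x+j_v$, for all $t>0$ and $z\in\R^{2d}$,
\[
|\nabla_x^{j_x}\nabla_v^{j_v}p^\nu_t(z)|\leq C\,K^{3(d+\alpha)}\kappa_0^{-\frac{2d+j}\alpha}\,t^{-\frac{2d+j}\alpha-j_x-d}\,\cN_{d+\alpha}\big(\kappa_0^{-\frac1\alpha}\mT^\alpha_tz\big).
\]
\end{enumerate}
\end{thrm}

\begin{remark}
Theorem 1.1 of \cite{HZ} is the same statement with the factor $\e^{-c_0^*K}$ in (i), where $c_0^*=\int_{|y|>1/3}|y|^{-d-\alpha}\dif y$, and with the factor $K^{3+4d+3\alpha}$ in (ii). It follows from Theorem \ref{thm1}, because for $K\geq1$,
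\[
\e^{-c_0^*K}\leq C(d,\alpha)K^{-\frac{2(d+\alpha)}\alpha},\qquad K^{3(d+\alpha)}\leq K^{3+4d+3\alpha}.
\]
We do not claim that our powers of $K$ are optimal.
\end{remark}

The next consequence is proved in Section 3. For $j_x+j_v=1$ it removes the factor $\e^{c_0^*K}K^{3+4d+3\alpha}$ from the logarithmic gradient estimate in \cite[Remark 1.3]{HZ}.

\begin{corollary}\label{cor1}
Assume \eqref{Ka}. For all $j_x,j_v\in\N_0$ there is $C=C(d,\alpha,j_x,j_v)$ such that
\[
|\nabla_x^{j_x}\nabla_v^{j_v}p^\nu_t(z)|\leq C\,t^{-j_x}(\kappa_0t)^{-\frac{j_x+j_v}\alpha}p^\nu_t(z),\qquad t>0,\ z\in\R^{2d}.
\]
\end{corollary}

\subsection{Related work}
The closest work is \cite{HZ}, which we cite with the numbering of its arXiv version. There, the probability that the large jump part lies in a unit cube is expanded in a series over the jumps and estimated term by term. A covering argument turns this into the upper bound. The lower bound needs in addition a quantitative lower bound for the density of the small jump part, obtained by a chaining argument.

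Grube \cite{Gr24} treats $d=1$ and constant $\kappa$ by Fourier analysis and contour integration. Auscher and Niebel \cite{AN26} recently proved the upper bound for rough symmetric kernels depending on all the variables, by combining Meyer's decomposition with the methods of Nash and Davies. Their main theorem does not include the lower bound or the derivative estimates. Our argument relies on independent increments and does not apply to their kernels.

Several ingredients below are not new. Separating small and large jumps is standard in density estimates \cite{Wa07,BS07,CZ18a}. The Fourier treatment of the small jumps follows \cite{CZ18b,HZ}. The integral form of $\cN_\beta$ in Lemma \ref{profile}, and the observation that two jumps produce the lower bound, are due to Hou and Zhang \cite[Lemmas 2.3 and 2.7]{HZ}. Lemma \ref{conv} is a weighted form of the familiar principle that a large sum has a large summand; see \cite{FT18} for related bounds of Kesten type. Splitting off an isotropic stable process, as in Section 3, is a device from \cite{CZ16}. Our contribution is the way these ingredients are combined in Lemma \ref{large} and in the final proof. No result of the papers just mentioned is assumed.

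\subsection{Strategy of proof}
From now on $\beta:=d+\alpha$, so that $\beta>1$. For $u$ in $\R^d$ or $\R^{2d}$, and for $z\in\R^{2d}$, put
\[
\rho(u):=(1\vee|u|)^{-\beta},\qquad H(z):=\int_0^1\rho(\Gamma_sz)\,\dif s.
\]
We work with the product $\rho H$, which is comparable to $\cN_\beta$.

For the upper bound, Lemma \ref{conv} extracts one factor $\rho$ from a convolution by integrating out one jump. Since $\Gamma_s(sy,y)=0$, integrating out a jump $(sy,y)$ in $\R^{2d}$ leaves a function of $\Gamma_sz\in\R^d$. In this variable the jumps are non-degenerate, and the same lemma gives the second factor $\rho(\Gamma_sz)$.

For the lower bound, we split off the jumps with intensity $\rho(y)\dif y$ instead of those with $|y|>1$. Because $\rho$ does not vanish near the origin, two such jumps already have a density that is bounded below by a multiple of $\rho H$ on the whole space. The rest of the process only has to stay in a ball with probability $1/2$, so no lower bound for the small jump density is needed.

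We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $d$, $\alpha$ and the orders of the derivatives involved. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Proof of Theorem \ref{thm1}}

We begin with the usual reduction by scaling. Let $w=(\xi,\eta)\in\R^{2d}$ and $t_i=it/n$. Summation by parts shows that $w\cdot Z_t$ is the almost sure limit of $\sum_{i=1}^n((t-t_{i-1})\xi+\eta)\cdot(L_{t_i}-L_{t_{i-1}})$. The increments are independent, so
\begin{align}\label{char}
\E\e^{\ii w\cdot Z_t}=\exp\Big(-\int_0^t\psi(s\xi+\eta)\,\dif s\Big).
\end{align}
Put $\ell:=(\kappa_0t)^{1/\alpha}$ and $\tilde\kappa(y):=\kappa(\ell y)/\kappa_0$, and let $\tilde\psi$ and $\tilde Z$ correspond to $\tilde\kappa$. By the cancellation condition in \eqref{Ka}, the radius of the cut-off in \eqref{psi} is irrelevant. A change of variables therefore gives $t\psi(\cdot/\ell)=\tilde\psi$. By \eqref{char}, $\kappa_0^{-1/\alpha}\mT^\alpha_tZ_t$ has the law of $\tilde Z_1$. In terms of the density $\tilde p_1$ of $\tilde Z_1$, this reads
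\begin{align}\label{scaling}
p_t^\nu(x,v)=\ell^{-2d}t^{-d}\,\tilde p_1\Big(\frac x{\ell t},\frac v\ell\Big).
\end{align}
So we may assume that $t=1$ and $1\leq\kappa\leq K$. We must show that $Z_1$ has a smooth density $p$ with
\begin{align}\label{goal}
p\gtrsim K^{-2\beta/\alpha}\cN_\beta,\qquad |\nabla^jp|\lesssim K^{3\beta}\cN_\beta,\quad j\in\N_0.
\end{align}

We shall use functions of the form $k(y)=a(|y|)\kappa(y)+b(|y|)$ with $0\leq k(y)\leq K|y|^{-\beta}$. Each of them satisfies the cancellation condition in \eqref{Ka}. Let $Z[k]$ denote the vector \eqref{Z} at time $1$ for the L\'evy measure $k(y)\dif y$. By \eqref{char}, its characteristic function is $\e^{-\phi_k}$, where
\[
\phi_k(w)=\int_0^1\!\!\int_{\R^d}\Big(1-\e^{\ii w\cdot(sy,y)}+\ii w\cdot(sy,y)\1_{\{|y|\leq1\}}\Big)k(y)\,\dif y\,\dif s.
\]
Three standard facts can be read off from this formula.
\begin{enumerate}[(a)]
\item $Z[k+k']$ has the law of a sum of independent copies of $Z[k]$ and $Z[k']$.
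\item If $\int k\leq\lambda$ with $0<\lambda<\infty$, then the compensator integrates to zero, and $Z[k]$ has the law of $J_N$, where
\[
J_n:=\sum_{i=1}^n(s_iy_i,y_i),\qquad J_0:=0.
\]
Here $N$ is Poisson with mean $\lambda$, each $s_i$ is uniform on $[0,1]$, each $y_i$ has law $\lambda^{-1}k(y)\dif y+(1-\lambda^{-1}\int k)\delta_0$, and all these variables are independent.
\item If $k$ has bounded support, then the indicator may be dropped, $\phi_k$ is smooth, $\nabla\phi_k(0)=0$, and $\E|Z[k]|^2=\Delta\phi_k(0)=\frac43\int|y|^2k(y)\dif y$.
\end{enumerate}
Split $k$ at $|y|=r$ by (a). By (b), the outer part is nonzero with probability $\lesssim Kr^{-\alpha}$. By (c), the inner part has second moment $\lesssim Kr^{2-\alpha}$. Chebyshev's inequality then gives
\begin{align}\label{tail}
\P(|Z[k]|>r)\lesssim Kr^{-\alpha},\qquad r>0.
\end{align}
Finally, the definition of $\rho$ and the bound $|\Gamma_sz|\leq2|z|$ give
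\begin{align}\label{rho}
\rho(u-u')\geq2^{-\beta}\rho(u)\rho(u'),\qquad \rho(z)\leq2^\beta\rho(\Gamma_sz),\quad s\in[0,1].
\end{align}

The first lemma deals with the small jumps.

\begin{lemma}\label{small}
Let $k(y):=\kappa(y)(|y|^{-\beta}-\rho(y))$. Then $Z[k]$ has a smooth density $q$, and $|\nabla^jq|\lesssim K^\beta\rho^2$ for every $j\in\N_0$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_k$. Since $\kappa\geq1$, there are $c_1,c_2,C>0$, depending only on $d$ and $\alpha$, such that
\[
\Re\phi(w)\geq c_1\int_0^1|s\xi+\eta|^\alpha\dif s-2\int_{\R^d}\rho(y)\,\dif y\geq c_2|w|^\alpha-C.
\]
The last step holds because the integral in $s$ is continuous in $w$, homogeneous of degree $\alpha$, and positive for $w\neq0$.

As $k$ is supported in the unit ball, $|\nabla^m\phi|\lesssim\int|y|^mk(y)\dif y\lesssim K$ for $m\geq2$. For $m=1$, the Cauchy--Schwarz inequality and the identity $|1-\e^{\ii\theta}|^2=2(1-\cos\theta)$ give
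\[
|\nabla\phi(w)|\leq\int_0^1\!\!\int_{\R^d}2|y|\,\big|1-\e^{\ii w\cdot(sy,y)}\big|\,k(y)\,\dif y\,\dif s\lesssim\sqrt{K\Re\phi(w)}.
\]
By the chain rule, for every $m\in\N_0$,
\[
|\nabla^m\e^{-\phi(w)}|\lesssim K^{m/2}(1+\Re\phi(w))^{m/2}\e^{-\Re\phi(w)}\lesssim K^{m/2}\e^{-c_2|w|^\alpha/2}.
\]
Hence $q$ exists and is smooth. Integrating by parts $m$ times in the Fourier inversion formula yields $|z|^m|\nabla^jq(z)|\lesssim K^{m/2}$. Take $m=0$ if $|z|\leq\sqrt K$ and $m=\lceil2\beta\rceil$ otherwise. This gives $|\nabla^jq(z)|\lesssim\rho(z/\sqrt K)^2\leq K^\beta\rho(z)^2$.
\end{proof}

Next comes the convolution inequality.

\begin{lemma}\label{conv}
Let $U_1,U_2,\dots$ be i.i.d.\ random vectors in $\R^d$ or $\R^{2d}$, and put $S_n:=U_1+\dots+U_n$, $S_0:=0$. Suppose that $f,g\geq0$ are Borel functions such that, for all $u$,
\[
f(u)\leq\rho(u)g(u),\qquad \E\big[|U_1|^\beta f(u-U_1)\big]\leq g(u).
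\]
Then for all $u$ and all $n\in\N_0$,
\[
\E f(u-S_n)\leq(n+1)^\beta\rho(u)\max_{0\leq l\leq n}\E g(u-S_l).
\]
\end{lemma}

\begin{proof}
The triangle inequality and the convexity of $r\mapsto r^\beta$ give
\[
\frac1{\rho(u)}\leq(n+1)^{\beta-1}\Big(\frac1{\rho(u-S_n)}+\sum_{i=1}^n|U_i|^\beta\Big).
\]
Multiply by $f(u-S_n)$ and take expectations. The first term in the parentheses contributes at most $\E g(u-S_n)$. Each of the other $n$ terms contributes at most $\E g(u-S_{n-1})$, as one sees by integrating over $U_i$ first.
\end{proof}

We can now estimate the large jumps from both sides.

\begin{lemma}\label{large}
For every $z\in\R^{2d}$,
\begin{align}\label{upper}
\E\big[\rho(z-Z[\kappa\rho])^2\big]\lesssim K^{2\beta}\rho(z)H(z).
\end{align}
Moreover, as measures on $\R^{2d}$,
\begin{align}\label{lower}
\P(Z[\rho]\in\dif z)\gtrsim\rho(z)H(z)\,\dif z.
\end{align}
\end{lemma}

\begin{proof}
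Let $\lambda_0:=\int_{\R^d}\rho(y)\dif y$. In Steps 1 and 2 we use (b) with $k=\kappa\rho$ and $\lambda=K\lambda_0$. Since $|y|^\beta\rho(y)\leq1$, we have
\begin{align}\label{flat}
|y|^\beta\,\P(y_1\in\dif y)\leq\lambda_0^{-1}\dif y.
\end{align}

{\bf (Step 1).} Fix $s\in[0,1]$ and take $U_i:=\Gamma_s(s_iy_i,y_i)=(s_i-s)y_i$ in $\R^d$. By \eqref{flat},
\begin{align*}
\E\big[|U_1|^\beta\rho(u-U_1)\big]&\leq\frac1{\lambda_0}\int_0^1\!\!\int_{\R^d}|s'-s|^\beta\rho\big(u-(s'-s)y\big)\,\dif y\,\dif s'\\
&=\int_0^1|s'-s|^\alpha\dif s'\leq1.
\end{align*}
So Lemma \ref{conv} applies with $f=\rho$ and $g=1$, and gives $\E\rho(u-\Gamma_sJ_n)\leq(n+1)^\beta\rho(u)$. Choosing $u=\Gamma_sz$ and integrating over $s$, we obtain
\begin{align}\label{HJ}
\E H(z-J_n)\leq(n+1)^\beta H(z).
\end{align}

{\bf (Step 2).} Now take $U_i:=(s_iy_i,y_i)$ in $\R^{2d}$, so that $|U_i|\leq2|y_i|$. The vector $z-(sy,y)$ has second component $v-y$, and its image under $\Gamma_s$ is $\Gamma_sz$. Hence, by \eqref{rho},
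\[
\rho\big(z-(sy,y)\big)^2\leq2^\beta\rho(\Gamma_sz)\rho(v-y).
\]
Together with \eqref{flat}, this yields
\[
\E\big[|U_1|^\beta\rho(z-U_1)^2\big]\leq\frac{4^\beta}{\lambda_0}\int_0^1\!\!\int_{\R^d}\rho(\Gamma_sz)\rho(v-y)\,\dif y\,\dif s=4^\beta H(z).
\]
Also $\rho\leq2^\beta H$ by \eqref{rho}. So Lemma \ref{conv} applies with $f=\rho^2$ and $g=4^\beta H$. In view of \eqref{HJ}, it gives
\[
\E\big[\rho(z-J_n)^2\big]\leq4^\beta(n+1)^{2\beta}\rho(z)H(z).
\]
For an integer $m$, $\E(N+1)^m$ is a polynomial of degree $m$ in $\lambda$. H\"older's inequality then shows that $\E(N+1)^{2\beta}\lesssim(1+\lambda)^{2\beta}\lesssim K^{2\beta}$. Averaging over $N$ proves \eqref{upper}.

{\bf (Step 3).} Use (b) with $k=\rho$ and $\lambda=\lambda_0$, and keep only the event $\{N=2\}$. For $s\neq s'$, the linear map $(y,y')\mapsto z=(sy+s'y',y+y')$ has Jacobian $|s-s'|^d$, and its inverse is
\[
y=\frac{\Gamma_{s'}z}{s-s'},\qquad y'=\frac{\Gamma_sz}{s'-s}.
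\]
Therefore the law of $Z[\rho]$ dominates the measure with density
\[
\frac{\e^{-\lambda_0}}2\int_0^1\!\!\int_0^1\rho\Big(\frac{\Gamma_{s'}z}{s-s'}\Big)\rho\Big(\frac{\Gamma_sz}{s'-s}\Big)\frac{\dif s'\,\dif s}{|s-s'|^d}.
\]
For each $s$, the set of $s'\in[0,1]$ with $|s-s'|\geq1/4$ has measure at least $1/2$. On this set the integrand is at least $8^{-\beta}\rho(z)\cdot4^{-\beta}\rho(\Gamma_sz)$. This proves \eqref{lower}.
\end{proof}

It remains to compare $\rho H$ with $\cN_\beta$.

\begin{lemma}\label{profile}
We have $\rho H\asymp\cN_\beta$ on $\R^{2d}$.
\end{lemma}

\begin{proof}
Let $\delta:=\min_{s\in[0,1]}|\Gamma_sz|$ be attained at $s_*$, and put $A:=1+\delta$. Since $|s-s_*||v|=|\Gamma_sz-\Gamma_{s_*}z|\leq2|\Gamma_sz|$, we have
\[
\tfrac13(\delta+|s-s_*||v|)\leq|\Gamma_sz|\leq\delta+|s-s_*||v|,\qquad s\in[0,1].
\]
If $h\geq0$ is nonincreasing, then $\int_0^1h(|s-s_*|)\dif s$ lies between $\int_0^1h$ and $2\int_0^1h$. Also $\int_0^1(1+br)^{-\beta}\dif r\asymp(1+b)^{-1}$ for $b\geq0$, because $\beta>1$. Hence
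\[
H(z)\asymp\int_0^1\frac{\dif r}{(A+r|v|)^{\beta}}\asymp\frac{A^{-\beta}}{1+|v|/A}=\frac{A^{1-\beta}}{A+|v|}.
\]
Finally, $A+|v|\asymp1+|z|$, since $\delta\leq|x|\leq\delta+|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{profile}, it is enough to prove \eqref{goal} with $\rho H$ in place of $\cN_\beta$.

{\bf (Upper bound and derivatives).} Write $\kappa|y|^{-\beta}=\kappa(|y|^{-\beta}-\rho)+\kappa\rho$. By (a) and Lemma \ref{small}, $Z_1$ has the smooth density $p(z)=\E q(z-Z[\kappa\rho])$, and we may differentiate under the expectation. By \eqref{upper},
\[
|\nabla^jp(z)|\lesssim K^\beta\,\E\big[\rho(z-Z[\kappa\rho])^2\big]\lesssim K^{3\beta}\rho(z)H(z).
\]

{\bf (Lower bound).} By (a), $Z_1$ has the law of $Z[\rho]+R$, where $R:=Z[\kappa|y|^{-\beta}-\rho]$ is independent of $Z[\rho]$. By \eqref{rho}, we have $(\rho H)(z-z')\gtrsim(\rho H)(z)\rho(z')^2$. Thus \eqref{lower} gives, for almost every $z$,
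\[
p(z)\gtrsim\E\big[(\rho H)(z-R)\big]\gtrsim\rho(z)H(z)\,\E\big[\rho(R)^2\big].
\]
By \eqref{tail}, $\P(|R|\leq CK^{1/\alpha})\geq1/2$ for some $C=C(d,\alpha)$, and so $\E[\rho(R)^2]\gtrsim K^{-2\beta/\alpha}$. Hence $p\gtrsim K^{-2\beta/\alpha}\rho H$ almost everywhere. Both sides are continuous, so the inequality holds everywhere.
\end{proof}

\section{Proof of Corollary \ref{cor1}}

\begin{proof}
By \eqref{scaling}, we may again assume that $t=1$ and $1\leq\kappa\leq K$. Let $p^0$ be the density of $Z[|y|^{-\beta}]$. Theorem \ref{thm1} with $\kappa\equiv1$ gives $|\nabla^jp^0|\lesssim\cN_\beta\lesssim p^0$. By (a), $p(z)=\E p^0(z-R')$ with $R':=Z[(\kappa-1)|y|^{-\beta}]$. Therefore
\[
|\nabla^jp(z)|\leq\E|\nabla^jp^0(z-R')|\lesssim\E p^0(z-R')=p(z),
\]
with a constant that does not depend on $K$.
\end{proof}

\end{document}
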